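\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\mathcal S_g^+}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{The general spin curve is determined by its Scorza quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scorza attached a quartic hypersurface in $\PP^{g-1}$ to a curve of genus $g$ with an ineffective theta characteristic, and for $g=3$ he inverted the construction. We prove that, for every $g\ge 3$, the resulting map on the moduli space of even spin curves is birational onto its image. Up to finitely many points, the general canonical curve is the locus where the polar cubic of the quartic is a Fermat cubic. In every genus there are also special spin curves which are not determined by their quartic.
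\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 3$ and let $\eta$ be a theta characteristic on $C$ without sections. Scorza \cite{Sc1,Sc2} attached to $(C,\eta)$ a quartic hypersurface $F(C,\eta)$ in the canonical space $\PP^{g-1}$ of $C$. His construction gives a rational map
\[
\sigma_g\colon \Sp\dashrightarrow \mathcal Q_g
\]
from the moduli space of even spin curves to the moduli space of smooth quartics in $\PP^{g-1}$. He proved that $\sigma_3$ is birational, see \cite[Theorem 7.8]{DK}. The inverse sends a plane quartic to its Clebsch covariant, the closure of the locus of points whose polar cubic is a Fermat cubic.

For $g\ge 4$ much less is known. Dolgachev and Kanev \cite[\S 9]{DK} gave a modern construction under three hypotheses, which Takagi and Zucconi \cite{TZ} verified for the general spin curve. Farkas and Izadi \cite{FI} identified $F(C,\eta)$ with the quartic term of the logarithm of the theta function. They listed as open its smoothness and the relation between the quartics of different spin structures. Cottone and Russo proved that the general Scorza quartic is smooth \cite[Theorem A]{CR1}, so that $\sigma_g$ is indeed defined, and showed how to compute the quartic from the spin curve \cite{CR2}. To our knowledge the Torelli problem, that of recovering the spin curve from the quartic, has remained open for all $g\ge 4$. Our main result solves it.

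\begin{theorem}\label{thm:intro}
The map $\sigma_g$ is birational onto its image for every $g\ge 3$. More precisely, let $(C,\eta)$ be a general even spin curve of genus $g$.
\begin{enumerate}
\item The locus of points of $\PP^{g-1}$ whose polar cubic with respect to $F(C,\eta)$ is a Fermat cubic coincides with the canonical curve $C$, up to finitely many points.
\item Every spin curve $(C',\eta')$ with $h^0(\eta')=0$ whose Scorza quartic is projectively equivalent to $F(C,\eta)$ is isomorphic to $(C,\eta)$.
\end{enumerate}
\end{theorem}

Here a Fermat cubic is a sum of the cubes of $g$ independent linear forms. The generality assumption cannot be dropped. In every genus there are two-dimensional families of hyperelliptic spin curves with one and the same quartic, and in every composite genus there are three-dimensional families of nonhyperelliptic ones (Corollary \ref{cor:fibres}).

The argument rests on reading a Fermat cubic as the multiplication table of a commutative algebra. Call $x,y\in C$ \emph{neighbours} if $\eta(x-y)$ is effective. A general point has $g$ neighbours, they form a basis of the canonical space, and in this basis its polar cubic is diagonal. Suppose that a point $t\notin C$ also has a Fermat polar. In the algebra defined by $t$, certain pairs of neighbours have product zero. A comparison of annihilators then produces an unexpected linear relation on one of the hyperplane sections of $C$ attached to pairs of neighbours. If $t$ moves along a curve, such a relation exists for the general pair. So everything is reduced to a general position statement for a one-parameter family of special hyperplanes, to which the usual general position theorem does not apply. We prove it by monodromy, in the spirit of Harris's uniform position principle. Hyperelliptic curves show that the neighbours of one point are permuted by the full symmetric group. A Riemann--Hurwitz count then shows that, on a general curve, the other neighbours of $x$ can be permuted transitively while those of a neighbour $y$ stay fixed.

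The paper is arranged as follows. In Section \ref{sec:polar} we study the polar cubics of the Scorza quartic and prove Theorem \ref{thm:criterion}, a criterion for a given spin curve to be determined by its quartic. In Section \ref{sec:separated} we compute the quartics of the curves $f_1(s)=f_2(u)$, which give the exceptional families and also the starting point for the monodromy argument. In Section \ref{sec:monodromy} we show that the general spin curve satisfies the criterion, and we deduce Theorem \ref{thm:intro}.

We refer to \cite{ACGH} for canonical curves and uniform position, and to \cite{Fay} for the Szeg\H o kernel.

\section{The Scorza quartic and its polar cubics}\label{sec:polar}

From now on a \emph{spin curve} is a pair $(C,\eta)$, where $C$ is a smooth connected projective curve of genus $g\ge 3$, $\eta^{\otimes 2}\cong\omega_C$ and $h^0(\eta)=h^1(\eta)=0$. These pairs form a dense open subset of $\Sp$, which is irreducible (see \cite{Cor}). We allow $C$ to be hyperelliptic.

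Set $V=H^0(\omega_C)$ and $T=V^\vee$, and let $\varphi\colon C\to\PP(T)$ be the canonical map. We use the same letter for a point of $C$ and for its evaluation vector in $T$, which is fixed by the choice of a local trivialization of $\eta$. Linear dependence and spans $\langle\ \rangle$ of points always refer to these vectors. Forms on $T$ are identified with symmetric multilinear forms.

For $x\in C$ the system $|\eta(x)|$ consists of one divisor $D_x$ of degree $g$, which does not contain $x$. Moreover
\begin{equation}\label{eq:basis}
H^0(\omega_C(-D_x))=H^0(\eta(-x))=0 .
\end{equation}
The \emph{Szeg\H o kernel} $S$ is the unique section of $(\eta\boxtimes\eta)(\Delta)$ on $C\times C$ with polar part $1/(x-y)$ along the diagonal $\Delta$. It is skew-symmetric. Its divisor of zeros $\Sigma$ is the \emph{Scorza correspondence}. It is symmetric and disjoint from $\Delta$, its fibre over $x$ is $D_x$, and by adjunction
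\begin{equation}\label{eq:genus}
2p_a(\Sigma)-2=6g(g-1).
\end{equation}
The points of $D_x$ are the neighbours of $x$. For $(x,y)\in\Sigma$ the product
\[
h_{xy}=h_{yx}=S(x,\cdot)\,S(y,\cdot)
\]
is a nonzero element of $V$, with
\begin{equation}\label{eq:divh}
\dv(h_{xy})=(D_x-y)+(D_y-x).
\end{equation}
On $C^4$ we write $S_{ij}=S(x_i,x_j)$ and we define
\begin{equation}\label{eq:F}
F=F(C,\eta)=S_{12}S_{23}S_{34}S_{41}+S_{12}S_{24}S_{43}S_{31}+S_{13}S_{32}S_{24}S_{41}.
\end{equation}

\begin{proposition}\label{prop:F}
The section $F$ belongs to $\Sym^4V$, and for every $(x,y)\in\Sigma$ we have
\begin{equation}\label{eq:rankone}
F(x,y,\cdot,\cdot)=h_{xy}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $S$ is skew-symmetric, the product along a cycle of length four does not depend on the orientation. The sum runs over the three unoriented cycles, so it is symmetric. Its residue along $x_1=x_2$ is $S_{13}S_{34}S_{41}+S_{14}S_{43}S_{31}=0$. Hence $F$ is a holomorphic symmetric section of $\omega_C^{\boxtimes 4}$. If $S_{12}=0$, only the last summand survives, and it equals $(S_{13}S_{23})(S_{14}S_{24})$.
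\end{proof}

\begin{remark}\label{rem:classical}
Cyclic sums such as \eqref{eq:F} go back to Fay \cite[Chapter II]{Fay}, and $F$ is just a convenient expression of the classical quartic. Indeed, the Scorza quartic is characterized by the condition that its second polar at each $(x,y)\in\Sigma$ be a multiple of $h_{xy}^2$, see \cite[Theorem 9.3.1]{DK} and \cite[Corollary 1.4]{CR1}. If $G$ satisfies this condition and $\Sigma$ is integral, then $G(x,y,\cdot,\cdot)/h_{xy}^2$ is a regular function on $\Sigma$, hence a constant $c$, and $G=cF$ by \eqref{eq:basis}. The quartic term of $\log\theta_\eta$ satisfies the condition, varies algebraically and never vanishes \cite[Propositions 1.2 and 1.5]{CR1}. By continuity it is proportional to $F$ for every spin curve. We call $F$ the Scorza quartic in all cases.
\end{remark}

There are spin curves for which we cannot assume $D_x$ to be reduced, so we need a class of cubics slightly larger than the Fermat ones.

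\begin{definition}\label{def:frob}
A cubic form $\Phi$ on $T$ is a \emph{Frobenius cubic} if there are a structure of commutative, associative, unital algebra on $T$ and a linear form $\lambda$ such that $\Phi(a,b,c)=\lambda(abc)$ and the pairing $\lambda(ab)$ is nondegenerate. We denote by $\Fr(F)\subset\PP(T)$ the set of points $t$ whose polar $F_t=F(t,\cdot,\cdot,\cdot)$ is a Frobenius cubic.
\end{definition}

The Fermat cubics correspond to the algebra $\CC^g$. The set $\Fr(F)$ is constructible by Chevalley's theorem. Part (i) of the next proposition is known, see for instance \cite[Lemma 1.4]{CR2}.

\begin{proposition}\label{prop:polar}
Let $(C,\eta)$ be any spin curve and let $x\in C$.

{\rm (i)} Assume that $D_x$ is reduced. Then its points form a basis of $T$, the forms $h_{xy}$ with $y\in D_x$ form the dual basis up to nonzero scalars, and for every $t\in T$
\begin{equation}\label{eq:diag}
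t=\sum_{y\in D_x}\frac{h_{xy}(t)}{h_{xy}(y)}\,y,\qquad
F(x,t,\cdot,\cdot)=\sum_{y\in D_x}\frac{h_{xy}(t)}{h_{xy}(y)}\,h_{xy}^2 .
\end{equation}
In particular $F_x$ is a Fermat cubic.

{\rm (ii)} In any case $F_x$ is a Frobenius cubic. Thus $\varphi(C)\subset\Fr(F)$.
\end{proposition}

\begin{proof}
(i) The points of $D_x$ form a basis by \eqref{eq:basis}, and the nonzero form $h_{xy}$ vanishes on $D_x-y$. This gives the first formula. The second follows from it and \eqref{eq:rankone}.

(ii) Put $D=D_x$, $s=S(x,\cdot)$ and $R=H^0(\OO_D)$, and trivialize $\eta$ near $D$. In the product $s(z)S(y,z)$, restrict the variable $y$ to the scheme $D$. The polar parts along $z=x$ and $z=y$ are multiples of $s(y)$, which is zero in $R$. So we obtain an element of $R\otimes V$, that is, a linear map $\iota\colon T\to R$.

Since $\eta$ has no cohomology, the residue pairing identifies $R^\vee$ with $H^0(\eta(D))$. By the residue theorem, the transpose of $\iota$ sends $\tau\in H^0(\eta(D))$ to
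\[
s(z)\sum_{y\in D}\Res_y\bigl(\tau(y)S(y,z)\bigr)=-s(z)\tau(z).
\]
This map is injective, so $\iota$ is an isomorphism. The restriction $r\colon V\to R$ is an isomorphism too, by \eqref{eq:basis}.

Now put $x_1=x$ in \eqref{eq:F} and restrict $x_2$ to the scheme $D$. The first two summands vanish, and we get
\[
r\bigl(F(x,\cdot,a,b)\bigr)=\iota(a)\iota(b)\qquad\text{for all } a,b\in T .
\]
Transport the multiplication of $R$ to $T$ by means of $\iota$. Then $F_x(c,a,b)$ depends only on $c$ and on the product $ab$. Setting $\lambda=F_x(1,1,\cdot)$ and using the symmetry of $F_x$, we find
\[
F_x(c,a,b)=F_x(c,ab,1)=F_x(1,ab,c)=F_x(1,abc,1)=\lambda(abc).
\]
If $\lambda(ac)=0$ for all $c$, then $F_x(\cdot,a,1)=0$, hence $\iota(a)=0$ and $a=0$. So the pairing is nondegenerate.
\end{proof}

\begin{definition}\label{def:uniform}
A spin curve is \emph{uniform} if $\Sigma$ is reduced and irreducible, and all but finitely many $(x,y)\in\Sigma$ have the following property:
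\begin{itemize}
\item[$(*)$] $\dv(h_{xy})$ consists of $2g-2$ distinct points, any $g-1$ of which are linearly independent.
\end{itemize}
A point $x$ is \emph{good} if $D_x$ is reduced and $(*)$ holds for all $y\in D_x$.
\end{definition}

On a uniform spin curve all but finitely many points are good. Such a curve is not hyperelliptic, because a reduced canonical divisor on a hyperelliptic curve contains two points with the same canonical image.

\begin{lemma}\label{lem:square}
Let $D_p$ be reduced and let $q\neq q'$ be neighbours of $p$. If $p'\neq p$ is a common neighbour of $q$ and $q'$, then the point $p'$ of $D_q-p$ lies in $\langle D_p-q-q'\rangle$. In particular no such $p'$ exists if $p$ is good.
\end{lemma}

\begin{proof}
By \eqref{eq:divh} both $h_{pq}$ and $h_{pq'}$ vanish at $p'$, so the first assertion follows from \eqref{eq:diag}. It exhibits $g-1$ dependent points in $\dv(h_{pq})$, which contradicts $(*)$.
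\end{proof}

We can now state the criterion.

\begin{theorem}\label{thm:criterion}
Let $(C,\eta)$ be a uniform spin curve with Scorza quartic $F$.
\begin{enumerate}
\item The set $\Fr(F)\setminus\varphi(C)$ is finite.
\item If $(C',\eta')$ is any spin curve of genus $g$, every projective equivalence from $F(C',\eta')$ to $F$ is induced by an isomorphism $(C',\eta')\to(C,\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume the contrary. Then $\Fr(F)\setminus\varphi(C)$ contains a dense open subset $Y^\circ$ of an irreducible projective curve $Y$. Every hyperplane $h_{zw}=0$ meets $Y$. On the other hand, a given point of $\PP(T)$ lies on this hyperplane for only finitely many $(z,w)\in\Sigma$, because $\Sigma$ is irreducible and the forms $h_{zw}$ span $V$. So for all but finitely many $(z,w)$ the hyperplane misses $Y\setminus Y^\circ$, and therefore meets $Y^\circ$. We may thus choose $t\in Y^\circ$ and $z\in C$ such that $z$ and all its neighbours are good, and $h_{zw}(t)=0$ for some $w\in D_z$.

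Fix an algebra structure on $T$ with $F_t(a,b,c)=\lambda(abc)$, as in Definition \ref{def:frob}. For a good point $p$, set
\[
W(p)=\{q\in D_p \mid h_{pq}(t)=0\},\qquad N(p)=D_p\setminus W(p),\qquad k(p)=|N(p)| .
\]
By \eqref{eq:diag} the quadric $F(t,p,\cdot,\cdot)$ has rank $k(p)$ and kernel $\langle W(p)\rangle$. This quadric is also $\lambda(p\,ab)$, whose kernel is the annihilator of $p$. Hence
\begin{equation}\label{eq:ann}
\Ann(p)=\langle W(p)\rangle,\qquad \dim pT=k(p).
\end{equation}
Again by \eqref{eq:diag} we have $t\in\langle N(p)\rangle$. Since $t\notin\varphi(C)$, it follows that $k(p)\ge 2$.

Let $w\in W(z)$, so that also $z\in W(w)$. The product of $z$ and $w$ in the algebra is zero. Thus $zT\subset\Ann(w)$, and $k(z)+k(w)\le g$. The sets $N(z)\subset D_z-w$ and $N(w)\subset D_w-z$ are disjoint subsets of $\dv(h_{zw})$, and both their spans contain $t$. So their union is linearly dependent, and $(*)$ gives $k(z)+k(w)\ge g$. We conclude that
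\begin{equation}\label{eq:equal}
k(z)+k(w)=g\quad\text{and}\quad \Ann(w)=zT\qquad\text{for every } w\in W(z).
\end{equation}

In particular $|W(z)|=k(w)\ge2$ and $|W(w)|=k(z)\ge 2$. Choose distinct $w_1,w_2\in W(z)$, and choose $z'\in W(w_1)$ different from $z$. Note that $z'\ne w_2$, since $\dv(h_{zw_1})$ is reduced. By \eqref{eq:ann} and \eqref{eq:equal},
\[
z'\in\Ann(w_1)=\Ann(w_2)=\langle W(w_2)\rangle .
\]
Therefore $h_{w_2v}(z')=0$ for every $v\in N(w_2)$. By \eqref{eq:divh} there are two possibilities.
\begin{itemize}
\item The point $z'$ is a neighbour of $w_2$. Then $w_1$ and $w_2$ have the two common neighbours $z$ and $z'$, contrary to Lemma \ref{lem:square} for $p=z$.
\item The point $z'$ is a neighbour of every $v\in N(w_2)$. As $k(w_2)\ge2$, this contradicts Lemma \ref{lem:square} for $p=w_2$.
\end{itemize}
This proves (1).

(2) Identify the two canonical spaces by the given equivalence. By Proposition \ref{prop:polar}(ii), the canonical image of $C'$ is an irreducible curve contained in $\Fr(F)$. By (1) it equals $\varphi(C)\cong C$. It is not rational, so $C'$ is not hyperelliptic, and the equivalence restricts to an isomorphism $C'\to C$. We use it to identify the two curves.

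Let $(x,y)$ be a point of the Scorza correspondence $\Sigma'$ of $\eta'$, with $x$ good for $\eta$. The quadric $F(x,y,\cdot,\cdot)$ has rank one by \eqref{eq:rankone}, so $y\in D_x$ by \eqref{eq:diag}. Hence $\Sigma'$ is supported on the integral curve $\Sigma$. Both have degree $g$ over $C$, so they are equal, and $\eta'\cong\OO_C(D_x-x)\cong\eta$.
\end{proof}

\section{The Scorza quartics of curves with separated variables}\label{sec:separated}

In this section we show that Theorem \ref{thm:criterion} fails without some hypothesis on the spin curve. The formulas for the Scorza correspondence will also be needed in the next section.

Let $a\ge2$ and $b\ge1$, with $g=ab\ge3$. Let $f_1=P_1/Q_1$ and $f_2=P_2/Q_2$ be maps $\PP^1\to\PP^1$ of degrees $a+1$ and $b+1$, with disjoint branch loci. The curve
\[
C=\{(s,u)\in\PP^1\times\PP^1\mid f_1(s)=f_2(u)\}
\]
is smooth of bidegree $(a+1,b+1)$, so it has genus $g$. Let $\pi$ be the function $f_1(s)=f_2(u)$ on $C$. By adjunction, $V$ consists of the forms $p(s,u)\rho$, where $p$ is a polynomial of degree at most $a-1$ in $s$ and at most $b-1$ in $u$, and
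\[
\rho=\frac{ds}{\partial_u\bigl(P_1(s)Q_2(u)-Q_1(s)P_2(u)\bigr)} .
\]
The rational $1$-form
\[
\nu=\frac{ds\,du}{d\pi}=-Q_1(s)Q_2(u)\,\rho
\]
has divisor $2E$, where $E=\pi^*(\infty)-s^*(\infty)-u^*(\infty)$. Hence $\eta=\OO_C(E)\cong\OO_C(a,-1)$ is a theta characteristic, with a rational section $\sqrt\nu$. It is ineffective, because $H^0(\OO(a,-1))$ and $H^1(\OO(-1,-b-2))$ vanish on $\PP^1\times\PP^1$.

For four values $e_1,\dots,e_4$ of a function $e$, we set
\[
X_e=(e_1-e_2)(e_3-e_4),\quad Y_e=(e_1-e_3)(e_4-e_2),\quad Z_e=(e_1-e_4)(e_2-e_3)
\]
and $\delta_e=X_eY_eZ_e$. Note that $X_e+Y_e+Z_e=0$. For a map $f=P/Q$ of degree $n+1$, put $[ij]=P(s_i)Q(s_j)-P(s_j)Q(s_i)$ and
\[
G_f(s_1,\dots,s_4)=\frac{X_s\,[13][42]-Y_s\,[12][34]}{\delta_s}.
\]
The numerator vanishes whenever two of the $s_i$ coincide, so $G_f$ is a polynomial of degree at most $n-1$ in each variable.

\begin{proposition}\label{prop:separated}
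The Szeg\H o kernel of $(C,\eta)$ at $x=(s,u)$, $x'=(s',u')$ is
\begin{equation}\label{eq:szego}
S(x,x')=\frac{\pi(x)-\pi(x')}{(s-s')(u-u')}\sqrt{\nu(x)}\sqrt{\nu(x')} .
\end{equation}
Hence the neighbours of a general point $(s,u)$ are the points $(s',u')$ in the same fibre of $\pi$ with $s'\ne s$ and $u'\ne u$. The Scorza quartic is
\begin{equation}\label{eq:tensor}
F=G_{f_1}(s_1,\dots,s_4)\,G_{f_2}(u_1,\dots,u_4)\,\rho(x_1)\cdots\rho(x_4).
\end{equation}
\end{proposition}

\begin{proof}
As a rational section of $\eta\boxtimes\eta$, the right hand side of \eqref{eq:szego} has divisor
\[
\{\pi(x)=\pi(x')\}-\{s=s'\}-\{u=u'\}.
\]
The last two divisors are reduced, are contained in the first one, and have only the component $\Delta$ in common. So the only pole is a simple one along $\Delta$. The polar part is the required one by the definition of $\nu$. This proves \eqref{eq:szego} and the description of the neighbours.

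The products of the differences $e_i-e_j$ along the three cycles in \eqref{eq:F} are $-X_eZ_e$, $-X_eY_e$ and $-Y_eZ_e$. Therefore
\[
F=-\frac{X_sX_uY_\pi Z_\pi+Y_sY_uX_\pi Z_\pi+Z_sZ_uX_\pi Y_\pi}{\delta_s\,\delta_u}\ \nu(x_1)\cdots\nu(x_4).
\]
After substituting $Z_e=-X_e-Y_e$ for $e=s,u,\pi$, the numerator factors and we get
\[
F=\frac{X_sY_\pi-Y_sX_\pi}{\delta_s}\cdot\frac{X_uY_\pi-Y_uX_\pi}{\delta_u}\ \nu(x_1)\cdots\nu(x_4).
\]
Since $\nu=-Q_1Q_2\,\rho$, this is \eqref{eq:tensor}.
\end{proof}

\begin{corollary}\label{cor:fibres}
For every $g\ge3$ there is a two-dimensional subvariety of $\Sp$, consisting of hyperelliptic spin curves, whose Scorza quartics are all projectively equivalent. If $g$ is not prime, there is a three-dimensional subvariety with the same property consisting of nonhyperelliptic spin curves.
\end{corollary}

\begin{proof}
Take $f_1$ and $f_2$ simply branched, with branch loci $B_1$ and $B_2$, so that $|B_1|=2a$ and $|B_2|=2b$. For general $\gamma\in{\rm PGL}(2)$, let $(C_\gamma,\eta_\gamma)$ be the spin curve defined by $f_1$ and $\gamma\circ f_2$. A change of basis in the pencil $\langle P_2,Q_2\rangle$ multiplies all the brackets $[ij]$ by the same constant. So by \eqref{eq:tensor} the quartic does not depend on $\gamma$, up to a scalar.

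Since $a\ge2$, any two points of a general fibre of $\pi$ are joined by a chain of neighbours. Hence the spin curve determines $\pi$ up to an automorphism of $\PP^1$, and so it determines the projective class of the branch locus $B_1\cup\gamma B_2$. As $|B_1|\ge3$, this class determines $\gamma B_2$ up to finitely many choices. The stabilizer of $B_2$ in ${\rm PGL}(2)$ has dimension one if $b=1$, and it is finite if $b\ge2$. So the $(C_\gamma,\eta_\gamma)$ have at least two moduli in the first case and three in the second. For $b=1$ the curves are hyperelliptic. For $b\ge2$ their canonical bundle $\OO(a-1,b-1)$ is very ample.
\end{proof}

\begin{remark}
For $b\ge2$ the curves $C_\gamma$ sweep out a dense subset of the surface $\PP^1\times\PP^1\subset\PP^{g-1}$, so part (1) of Theorem \ref{thm:criterion} fails as well. Special cases of these quartics are related to \cite{CR1,CR2}. Hyperelliptic Scorza quartics are studied in \cite[\S 3]{CR1}. For $f_2=u^3$ the polynomial $G_{f_2}$ is homogeneous of degree two, so $F$ has bidegree $(2,2)$ in the two eigenspaces of the cyclic triple cover; compare \cite[Theorem 5.1]{CR2}. We do not know whether the spin curves of this section are the only ones which are not determined by their quartic.
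\end{remark}

\section{The monodromy of the Scorza correspondence of a general spin curve}\label{sec:monodromy}

Here we check the hypothesis of Theorem \ref{thm:criterion} for the general spin curve. We write $\mathfrak S_n$ and $\mathfrak A_n$ for the symmetric and alternating groups.

\begin{lemma}\label{lem:symmetric}
For a general spin curve, $\Sigma$ is reduced and irreducible, and the monodromy group of $\Sigma\to C$ is $\mathfrak S_g$.
\end{lemma}

\begin{proof}
In Section \ref{sec:separated} take $a=g$, $b=1$ and $f_2=u^2$, and let $f_1$ be simply branched and unramified over $0$ and $\infty$. The Galois closure of $\CC(s)/\CC(\pi)$ has group $\mathfrak S_{g+1}$. It is unramified over $\pi=0$, so it is linearly disjoint from $\CC(u)$. Hence the Galois group of the other $g$ roots $s'$ of $f_1(s')=\pi$ over $\CC(s,u)$ is $\mathfrak S_g$. By Proposition \ref{prop:separated} the neighbours of $(s,u)$ are the points $(s',-u)$. So the lemma holds for this spin curve.

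The divisors $D_x$ vary holomorphically with $(C,\eta,x)$. Finitely many loops which avoid the branch locus and generate the monodromy therefore persist, with the same permutations, on all nearby spin curves. In an algebraic family the monodromy group is constant over a dense Zariski open subset of the base. Since $\Sp$ is irreducible, the general spin curve has reduced general fibre $D_x$ and monodromy $\mathfrak S_g$. The divisor $\Sigma$ is finite over $C$, so it is then reduced and irreducible.
\end{proof}

Let $(C,\eta)$ be general; in particular $C$ is not hyperelliptic. Let $(z,w)$ be the generic point of $\Sigma$, with values in an algebraic closure $\Omega$ of the function field $\CC(z,w)$. The notions of Section \ref{sec:polar} are algebraic and apply to points with values in $\Omega$. The automorphisms of $\Omega$ over $\CC$ preserve both the neighbour relation and linear dependence. We set
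\[
A=D_z-w,\qquad B=D_w-z,
\]
so that $\dv(h_{zw})=A+B$. Each of $A$ and $B$ consists of $g-1$ linearly independent points. Let $L_z\subset\Omega$ be the field generated over $\CC$ by $z$ and its neighbours, and define $L_w$ in the same way. By Lemma \ref{lem:symmetric}, both fields are Galois over $\CC(z,w)$, and their groups are the symmetric groups of $A$ and of $B$ respectively. Since $\Sigma$ is symmetric, there is an automorphism $\alpha$ of $\Omega$ over $\CC$ which exchanges $z$ and $w$. It exchanges $A$ with $B$, and $L_z$ with $L_w$.

\begin{lemma}\label{lem:triangle}
The divisors $D_z$ and $D_w$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise two points of $D_z$ are neighbours. By double transitivity any two are, and so $D_z+z=D_w+w$. Since $\OO(D_z-z)\cong\eta\cong\OO(D_w-w)$, the divisors $2z$ and $2w$ are linearly equivalent. This is impossible, as $z\ne w$ and $C$ is not hyperelliptic.
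\end{proof}

\begin{lemma}\label{lem:fields}
If $g\ge4$, then $L_z\ne L_w$.
\end{lemma}

\begin{proof}
Assume $L_z=L_w$, and let $\widetilde C$ be the smooth curve with this function field. It is a Galois cover of $C$ with group $\mathfrak S_g$, and $\alpha$ acts on it. Its genus $\tilde g$ is at least $2$, so the group $\Gamma$ generated by $\mathfrak S_g$ and $\alpha$ is finite. The stabilizer in $\Gamma$ of the point $z\in C(L_z)$ is $\mathfrak S_g$. The orbit of $z$ contains $w$, hence $D_z$, hence also $D_w=\alpha(D_z)$. By Lemma \ref{lem:triangle},
\begin{equation}\label{eq:order}
|\Gamma|\ge 2g\cdot g! .
\end{equation}

We estimate $\tilde g$ in two ways. For $x\in C$, let $e_x$ be the order of the local monodromy of $\Sigma\to C$ at $x$, and let $r_x$ be $g$ minus its number of cycles. Then $1-1/e_x\le r_x/2$: this is an equality for $r_x\le1$, and it is obvious for $r_x\ge2$. The Riemann--Hurwitz formula for the normalization of $\Sigma$, together with \eqref{eq:genus}, gives
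\[
\sum_x r_x\le 6g(g-1)-g(2g-2)=4g(g-1).
\]
Therefore
\begin{equation}\label{eq:upper}
2\tilde g-2=g!\Bigl(2g-2+\sum_x\Bigl(1-\frac1{e_x}\Bigr)\Bigr)\le 2(g^2-1)\,g! .
\end{equation}
On the other hand, if $\widetilde C/\Gamma$ has genus $q$ and $\widetilde C\to\widetilde C/\Gamma$ has $m$ branch points, then
\begin{equation}\label{eq:lower}
2\tilde g-2\ge|\Gamma|\Bigl(2q-2+\frac m2\Bigr).
\end{equation}
From \eqref{eq:order}, \eqref{eq:upper} and \eqref{eq:lower} we get $2q-2+m/2<g$, that is, $4q+m\le2g+3$.

Now $C=\widetilde C/\mathfrak S_g$ is a cover of $\widetilde C/\Gamma$ which is unramified away from these $m$ points. Its degree is bounded in terms of $g$, by \eqref{eq:upper} and Hurwitz's bound for $|\Gamma|$. Also $2q-2+m>0$, because $\tilde g\ge2$. By Riemann's existence theorem, the curves of genus $g$ which are covers of this kind form finitely many families, each with at most $3q-3+m\le2g$ moduli. For $g\ge4$ we have $2g<3g-3$, which contradicts the generality of $C$.
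\end{proof}

\begin{theorem}\label{thm:uniform}
The general spin curve of genus $g\ge3$ is uniform.
\end{theorem}

\begin{proof}
Property $(*)$ is open on $\Sigma$, so by Lemma \ref{lem:symmetric} it is enough to check it at the generic point $(z,w)$. The $2g-2$ points of $A\cup B$ are distinct by Lemma \ref{lem:triangle}. For $g=3$ there is nothing more to prove, as $C$ is not hyperelliptic. Let $g\ge4$.

The group $H=\Gal(L_zL_w/L_w)$ fixes every point of $B$ and acts faithfully on $A$. It is normal in $\Gal(L_zL_w/\CC(z,w))$, which induces all the permutations of $A$. So $H$ is a normal subgroup of $\mathfrak S_{g-1}$. It is nontrivial by Lemma \ref{lem:fields}, because $L_z$ and $L_w$ have the same degree over $\CC(z,w)$. Hence either $H\supset\mathfrak A_{g-1}$, or $g=5$ and $H$ is the Klein four-group. In both cases $H$ is transitive on $A$. The same statements hold with $A$ and $B$ exchanged.

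Assume that $(*)$ fails. Then there is a minimal dependent set $A_0\cup B_0$ with at most $g-1$ elements, where $A_0\subset A$ and $B_0\subset B$. Both $A_0$ and $B_0$ are nonempty, and by symmetry we may assume $|A_0|\le|B_0|$. Fix $p\in A_0$ and put $A_1=A_0\setminus\{p\}$. By minimality $p$ lies in $\Pi=\langle A_1\cup B_0\rangle$, and $\dim\Pi\le g-2$. The pointwise stabilizer of $A_1$ in $H$ preserves $\Pi$. This stabilizer cannot be transitive on $A\setminus A_1$, since otherwise $\Pi$ would contain the $g-1$ independent points of $A$. We distinguish three cases.

\smallskip
(a) $|A_0|=1$. Then the stabilizer is $H$, which is transitive. This is a contradiction.

\smallskip
(b) $|A_0|\ge2$ and $H\supset\mathfrak A_{g-1}$. Since $2|A_0|\le g-1$, the set $A\setminus A_1$ has $g-|A_0|\ge3$ elements. Its alternating group is transitive on it, and again we have a contradiction.

\smallskip
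(c) $g=5$, $H$ is the Klein four-group, and $|A_0|=|B_0|=2$. We first note that two neighbours of $z$ have no common neighbour other than $z$. Indeed, by transitivity we may assume that one of them is $w$. Lemma \ref{lem:square} would then give a minimal dependent set of at most $g-1$ points with only one point in $B$. This is excluded by case (a), with $A$ and $B$ exchanged.

Write $A_0=\{p,p'\}$. The group $\Gal(L_zL_w/L_z)$ fixes the points of $A$ and acts on $B$ as the Klein four-group, so it contains an element which sends $B_0$ to $B\setminus B_0$. Thus $D_w-z$ splits into two pairs, each of which is dependent together with $p,p'$. By Lemma \ref{lem:symmetric}, the same holds when $w$ is replaced by any of the three points of $D_z-p-p'$. The three resulting sets of four points are pairwise disjoint by the previous paragraph, and they are disjoint from $D_z$ by Lemma \ref{lem:triangle}. So we have found six disjoint pairs $\{v,v'\}$ with
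\[
h^0\bigl(\omega_C(-p-p'-v-v')\bigr)\ge2 .
\]
A general curve of genus $5$ is not hyperelliptic, trigonal or bielliptic. Therefore the net $|\omega_C(-p-p')|$ has no base points and maps $C$ birationally onto a plane sextic. The two points of each pair have the same image, so the sextic has total $\delta$-invariant at least $6$. But its total $\delta$-invariant is $10-5=5$. This last contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $(C,\eta)$ be general. By Theorem \ref{thm:uniform} we may apply Theorem \ref{thm:criterion}. The locus of points with Fermat polar contains all but finitely many points of $\varphi(C)$, by Proposition \ref{prop:polar}(i), and it is contained in $\Fr(F)$. So (1) follows from Theorem \ref{thm:criterion}(1), while (2) follows from Theorem \ref{thm:criterion}(2). The general Scorza quartic is smooth by \cite[Theorem A]{CR1}, so $\sigma_g$ is defined on a dense open subset of $\Sp$. By (2) it is generically injective. As we are in characteristic zero, it is birational onto its image.
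\end{proof}

\begin{corollary}
Let $C$ be a general curve of genus $g\ge3$. The Scorza quartics of its $2^{g-1}(2^g+1)$ even theta characteristics are pairwise projectively inequivalent, and none of them has a nontrivial projective automorphism.
\end{corollary}

\begin{proof}
The forgetful map $\Sp\to\mathcal M_g$ is finite, so all these spin curves are uniform. Since $C$ has no nontrivial automorphism, the assertion follows from Theorem \ref{thm:criterion}(2).
\end{proof}

\begin{remark}
By Remark \ref{rem:classical}, Theorem \ref{thm:intro} says that a general curve can be read off from the fourth-order Taylor term of $\log\theta_\eta$ at the origin, for a single even characteristic $\eta$. For $g\ge4$ we do not know whether the general Scorza quartic has isolated points with Fermat polar outside the canonical curve.
\end{remark}

\end{document}
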